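\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
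\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{Sylow theorems for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorems of Sylow and Hall to fusion categories, replacing subgroups by fusion subcategories up to Morita equivalence. The conjugacy and containment parts of Sylow's theorem hold for every fusion category, and Hall's solvability criterion holds for every fusion category of integer dimension. For weakly group-theoretical categories we find the exact obstruction to the existence part, and we determine the dimensions in which it always vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Several basic theorems about finite groups are known to hold for fusion categories, with the Frobenius--Perron dimension in place of the order. These include the theorems of Lagrange \cite{ENO} and Cauchy \cite{KSZ}, \cite{BNRW}, Burnside's $p^aq^b$ theorem \cite{ENO2} and, for weakly group-theoretical categories, the Jordan--H\"older theorem \cite{NaJH}. The theorems of Sylow and Hall are missing from this list. In this note we address the problem of extending them.

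Fusion subcategories alone are too scarce to play the role of subgroups, since $\Rep(A_5)$ has only the two obvious ones. The subgroups of $A_5$ reappear in the Morita equivalent category $\Vect(A_5)$. We therefore work with the \emph{sections} of a fusion category $\cC$, that is, with fusion subcategories of categories Morita equivalent to $\cC$, and we let Morita equivalence take the place of conjugacy. Our main result (Theorem \ref{thm:sylow}) is that for every fusion category and every prime, the minimal sections of index coprime to that prime are all Morita equivalent. If $\cC$ has integer dimension $n$, this \emph{Sylow section} contains every section of $p$-power dimension. In particular, there is at most one Morita class of sections whose dimension is the $p$-part $n_p$ of $n$.

Unlike a Sylow subgroup, the Sylow section can have dimension greater than $n_p$. For weakly group-theoretical categories we compute its dimension, and for solvable categories we do the same for any set of primes (Theorem \ref{thm:hall}). A section of dimension $n_p$ exists exactly when a certain quadratic form has a Lagrangian subgroup stable under a certain $p$-group. This holds for all weakly group-theoretical categories of dimension $n$ if and only if $n$ has no divisor $p\ell^{i+1}$ with $\ell\neq p$ prime and $p\mid \ell^i+1$ (Theorem \ref{thm:numbers}). We do not decide the existence question for categories of integer dimension that are not weakly group-theoretical; conjecturally there are none \cite{ENO2}. No such assumption is needed for the converse direction: a fusion category of dimension $n$ with a section of dimension $n/n_p$ for every $p$ is solvable (Theorem \ref{thm:criterion}).

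The closest earlier result that we know is the theorem of Drinfeld, Gelaki, Nikshych and Ostrik that a braided nilpotent fusion category is uniquely a product of categories of prime power dimension \cite{DGNOnil}. Burciu \cite{Bu} recently gave a criterion of It\^o--Michler type for a braided category to have a pointed Sylow factor. Both results concern direct factors. Our proof of uniqueness follows the classical double coset proof of Sylow's theorem. The theorem can be seen as a version, local at a prime, of the uniqueness of the anisotropic representative of a Witt class \cite{DMNO}.

Section \ref{sec:prelim} collects the facts about \'etale algebras that we need and introduces sections. In Section \ref{sec:products} we decompose the product of two \'etale algebras, which is our substitute for double cosets. Section \ref{sec:sylow} contains the main theorem, and Section \ref{sec:wgt} treats weakly group-theoretical categories. In Section \ref{sec:criterion} we prove the solvability criterion and state the consequences for semisimple Hopf algebras.

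\section{Preliminaries}\label{sec:prelim}

We work over $\C$ and use \cite{EGNO} as a general reference. Dimension always means Frobenius--Perron dimension, and a fusion category is \emph{weakly integral} if its dimension is an integer. Two fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 3.1]{ENO2}. For a set of primes $\pi$ with complement $\pi'$, we write $n_\pi$ for the largest divisor of $n$ whose prime factors lie in $\pi$, and we call $n$ a $\pi$-number if $n=n_\pi$.

An algebra $A$ in a fusion category is \emph{connected} if $\Hom(\one,A)=\C$. If $\cD$ is a fusion subcategory, $A\cap\cD$ denotes the largest subobject of $A$ in $\cD$. It is a subalgebra, and it is separable if $A$ is \cite[Lemma 3.2]{DNO}. An algebra in a braided fusion category is \emph{\'etale} if it is commutative and separable.

Let $\cB$ be a non-degenerate braided fusion category and $A\in\cB$ a connected \'etale algebra. We write $\cB_A$ for the fusion category of $A$-modules and $\cB_A^0$ for its subcategory of local modules. The algebra $A$ is \emph{Lagrangian} if $\FP(A)^2=\FP(\cB)$. The first five facts below are from \cite[Sections 3--5]{DMNO}; see in particular Proposition 3.16, Corollary 3.30, and Theorem 4.10 with its proof. The last one is \cite[Lemma 3.5 and Theorem 3.6]{DNO}.

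\begin{enumerate}
\item[(E1)] The dimension of a module in $\cB_A$ is its dimension in $\cB$ divided by $\FP(A)$. The category $\cB_A^0$ is non-degenerate, Witt equivalent to $\cB$, and of dimension $\FP(\cB)/\FP(A)^2$. A free module $X\ot A$ is local if and only if $X$ centralizes $A$, and the free module functor is braided on such objects.

\item[(E2)] Connected \'etale algebras $E\in \cB_A^0$ are the same as connected \'etale algebras of $\cB$ containing $A$, and $(\cB_A^0)_E^0=\cB_E^0$.

\item[(E3)] There is a braided equivalence $\cZ(\cB_A)\cong\cB\boxtimes(\cB_A^0)^{\rev}$. The forgetful functor is the free module functor on the first factor and the inclusion on the second.

\item[(E4)] The restriction of the free module functor to a fusion subcategory $\cD\le\cB$ is the composite of $\cD\to\cD_{A\cap\cD}$ and a fully faithful tensor functor $\cD_{A\cap\cD}\to\cB_A$.

\item[(E5)] The category $\cB$ is Witt trivial if and only if it has a Lagrangian algebra $L$, and then $\cB\cong\cZ(\cB_L)$. The fusion subcategories of $\cB_L$ are the categories $(\cB_A^0)_L$, for $A\subseteq L$ an \'etale subalgebra. For a fusion category $\cC$, the right adjoint of $\cZ(\cC)\to\cC$ sends $\one$ to a Lagrangian algebra $L$ with $\cZ(\cC)_L\cong\cC$.

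\item[(E6)] Let $\cB_1,\cB_2$ be non-degenerate, let $L\in\cB_2\boxtimes\cB_1^{\rev}$ be Lagrangian, and let $E_i\in\cB_i$ be its intersections with the two factors. Then $(\cB_1)^0_{E_1}\cong(\cB_2)^0_{E_2}$.
\end{enumerate}

A Tannakian subcategory $\cE=\Rep(G)\le\cB$ contains the connected \'etale algebras $\Fun(G/K)$, $K\le G$, and no others. The group $G$ acts on $\overline{\cB}=\cB^0_{\Fun(G)}$ through automorphisms of $\Fun(G)$. The centralizer $\cE'$ is the equivariantization $\overline{\cB}{}^{\,G}$, with forgetful functor $X\mapsto X\ot\Fun(G)$ \cite[Section 4]{DGNO}. The underlying algebra of a connected \'etale algebra in $\overline{\cB}{}^{\,G}$ is a direct sum of connected \'etale algebras, which $G$ permutes transitively.

\begin{definition}
A fusion category $\cD$ is a \emph{section} of $\cC$, written $\cD\preceq\cC$, if it is Morita equivalent to a fusion subcategory of a fusion category Morita equivalent to $\cC$. Its \emph{index} is $[\cC:\cD]=\FP(\cC)/\FP(\cD)$. The section is \emph{proper} if its index is not $1$.
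\end{definition}

\begin{lemma}\label{lem:sections}
The centers of the sections of $\cC$ are exactly the categories $\cZ(\cC)_A^0$ with $A$ connected \'etale. The section corresponding to $A$ has index $\FP(A)$.
\end{lemma}

\begin{proof}
Put $\cB=\cZ(\cC)$. By (E5), the categories Morita equivalent to $\cC$ are the $\cB_L$ with $L$ Lagrangian, and their fusion subcategories $(\cB_A^0)_L$ have center $\cB_A^0$. Conversely, for any connected \'etale $A$ the category $\cB_A^0$ is Witt trivial. So it has a Lagrangian algebra, which by (E2) is a Lagrangian algebra of $\cB$ containing $A$. The index is given by (E1).
\end{proof}

It follows from the lemma and (E2) that $\preceq$ is transitive. The index of a section is an algebraic integer. A section of index $1$ is Morita equivalent to $\cC$, and a proper section has index at least $2$. If $\cC$ is weakly integral, then so are its sections \cite[Proposition 8.27]{ENO}, and their indices are ordinary integers.

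\section{Products of \'etale algebras}\label{sec:products}

Let $A_1,A_2$ be connected \'etale algebras in a non-degenerate braided fusion category $\cB$, and put $\cB_i=\cB^0_{A_i}$. The free module functor makes $A_2\ot A_1$ an algebra in $\cB_{A_1}$. If $A_1=\Fun(G/K)$ and $A_2=\Fun(G/H)$ in a Tannakian subcategory, this algebra splits according to the double cosets $K\backslash G/H$. In general $A_1$ and $A_2$ need not centralize each other, and then the summands are not all local. The next lemma shows that the local part of each summand still defines a common section, and controls its dimension. Decompositions of this kind appear in the proof of \cite[Theorem 3.1]{ENO2} for Lagrangian algebras, and in \cite{HBJP} for composites of domain walls.

\begin{lemma}\label{lem:components}
The algebra $A_2\ot A_1\in\cB_{A_1}$ is a direct sum of connected separable algebras $e_1,\dots,e_r$, which we call its \emph{components}. Their dimensions in $\cB_{A_1}$ satisfy
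\begin{equation}\label{eq:sum}
\FP(e_1)+\dots+\FP(e_r)=\FP(A_2).
\end{equation}
For each $j$ there are connected \'etale algebras $E_j\in\cB_1$ and $F_j\in\cB_2$ such that
\begin{enumerate}
\item $(\cB_1)^0_{E_j}\cong(\cB_2)^0_{F_j}$ as braided categories,
\item $E_j\cong e_j\cap\cB_1$ as objects,
\item $\FP(e_j)/\FP(E_j)$ is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cA=\cB_{A_1}$. By (E3), $A=A_2\boxtimes\one$ is a connected \'etale algebra in $\cZ(\cA)=\cB\boxtimes\cB_1^{\rev}$, and its image in $\cA$ is $A_2\ot A_1$. Consider the category $\cA_A$ of $A$-modules in $\cA$, with the tensor product over $A$. It is semisimple since $A$ is separable, and rigid since every object is a summand of a free module. So it is a multifusion category. By Schauenburg's theorem \cite[Corollary 4.5]{Sch}, its center is the category of local $A$-modules in $\cZ(\cA)$:
\[
\cZ(\cA_A)\cong\cZ(\cA)^0_A=\cB_2\boxtimes\cB_1^{\rev}.
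\]
This center has a simple unit, so $\cA_A$ is indecomposable.

Write the unit of $\cA_A$ as a sum of simple objects $e_1\oplus\dots\oplus e_r$. The summands are cut out by the primitive idempotents of $\Hom_\cA(\one,A)$. These idempotents are central in $A$, because $A$ is commutative in $\cZ(\cA)$. Hence the $e_j$ are connected separable algebras in $\cA$, and \eqref{eq:sum} holds because the free module functor preserves dimensions.

Let $\cA_j$ be the fusion category $e_j\ot\cA_A\ot e_j$. Since $\cA_A$ is indecomposable, $Z\mapsto Z\ot e_j$ is a braided equivalence $\cZ(\cA_A)\to\cZ(\cA_j)$ \cite[Theorem 2.5.1]{KZ}. Thus $\cA_j$ defines a Lagrangian algebra $L_j\in\cB_2\boxtimes\cB_1^{\rev}$. Let $F_j$ and $E_j$ be its intersections with the two factors. Then (1) is (E6). For $Y\in\cB_1$, the image of $\one\boxtimes Y$ in $\cA_j$ is $Y\ot e_j$, so
\begin{align*}
\Hom(\one\boxtimes Y,L_j)&=\Hom_{\cA_A}(Y\ot e_j,e_j)\\
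&=\Hom_{\cA_A}(Y\ot A,e_j)=\Hom_\cA(Y,e_j).
\end{align*}
This proves (2).

For (3), put $e=e_j\cap\cB_1$. It is a connected separable algebra, so $\cA_e$ is an indecomposable semisimple $\cA$-module category. The $e$-bimodule $e_j$ gives a module endofunctor $x\mapsto x\ot_e e_j$ of $\cA_e$. Consider the two functions
\[
x\mapsto\FP(x),\qquad x\mapsto\FP(x\ot_e e_j),
\]
with dimensions taken in $\cA$. Both are additive and positive, and both satisfy $f(X\ot x)=\FP(X)f(x)$ for $X\in\cA$. By the Frobenius--Perron theorem the second is a constant multiple of the first. The constant is an eigenvalue of the integer matrix of the endofunctor, and taking $x=e$ shows that it equals $\FP(e_j)/\FP(e)$.
\end{proof}

\begin{corollary}\label{cor:coprime}
Let $\cB$ be the center of a weakly integral fusion category, and let $A_1,A_2\in\cB$ be connected \'etale algebras of coprime dimensions. Then $A_1$ and $A_2$ centralize each other, and $A_2\ot A_1$ is a connected \'etale algebra.
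\end{corollary}

\begin{proof}
Taking dimensions in Lemma \ref{lem:components}(1) gives
\[
\FP(A_1)\FP(E_1)=\FP(A_2)\FP(F_1).
\]
All four numbers are indices of sections of weakly integral categories, hence integers. So $\FP(A_2)$ divides $\FP(E_1)$. On the other hand,
\[
\FP(E_1)\le\FP(e_1)\le\FP(A_2).
\]
Both inequalities are therefore equalities, which means that $r=1$ and that $A_2\ot A_1=e_1$ is local. By (E1) the two algebras centralize each other. Their product is then \'etale, and it is connected because $r=1$.
\end{proof}

\section{The Sylow theorem}\label{sec:sylow}

Throughout this section $\cC$ is an arbitrary fusion category. Since indices need not be rational, we fix a maximal ideal $\fp$ of the ring of all algebraic integers.

\begin{definition}
A \emph{Sylow $\fp$-section} of $\cC$ is a section $\cS$ such that $[\cC:\cS]\notin\fp$ and $[\cS:\cT]\in\fp$ for every proper section $\cT$ of $\cS$.
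\end{definition}

\begin{lemma}\label{lem:common}
Let $\cD$ and $\cS$ be sections of $\cC$ with $[\cC:\cS]\notin\fp$. Then $\cD$ and $\cS$ have a common section $\cT$ with $[\cD:\cT]\notin\fp$.
\end{lemma}

\begin{proof}
Let $A_1,A_2\in\cZ(\cC)$ be algebras corresponding to $\cD$ and $\cS$ under Lemma \ref{lem:sections}, and apply Lemma \ref{lem:components}. The right side of \eqref{eq:sum} is $[\cC:\cS]$, so $\FP(e_j)\notin\fp$ for some $j$. By part (3), $\FP(E_j)\notin\fp$. The algebra $E_j$ defines a section $\cT$ of $\cD$ of index $\FP(E_j)$, and by part (1) it is also a section of $\cS$.
\end{proof}

\begin{theorem}\label{thm:sylow}
Let $\cC$ be a fusion category.
\begin{enumerate}
\item Sylow $\fp$-sections of $\cC$ exist, and any two are Morita equivalent. We denote any one of them by $\Syl_\fp(\cC)$.
\item If $\cD\preceq\cC$, then $\Syl_\fp(\cD)\preceq\Syl_\fp(\cC)$.
\item If $\cD\preceq\cC$ and $[\cC:\cD]\notin\fp$, then $\Syl_\fp(\cC)\preceq\cD$.
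\end{enumerate}
\end{theorem}

\begin{proof}
Start from $\cC$ and pass to a proper section of index outside $\fp$ for as long as possible. Each step divides the dimension by at least $2$, so the process ends, and it ends at a Sylow $\fp$-section.

Let $\cS$ be a Sylow $\fp$-section of $\cC$, and let $\cS_0$ be a Sylow $\fp$-section of some $\cD\preceq\cC$. By Lemma \ref{lem:common} they have a common section $\cT$ with $[\cS_0:\cT]\notin\fp$. This forces $[\cS_0:\cT]=1$, so $\cS_0\preceq\cS$. Taking $\cD=\cC$, we see that two Sylow $\fp$-sections of $\cC$ are sections of each other, hence Morita equivalent. This proves (1) and (2). For (3), note that $\Syl_\fp(\cD)$ is then a Sylow $\fp$-section of $\cC$.
\end{proof}

When $\cC$ is weakly integral, the Sylow section depends only on the prime number $p\in\fp$, and we write $\Syl_p(\cC)$.

\begin{corollary}\label{cor:integer}
Let $\cC$ be a fusion category of integer dimension $n$.
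\begin{enumerate}
\item Every section of $\cC$ of $p$-power dimension is a section of $\Syl_p(\cC)$.
\item Every section of dimension $n_p$ is a Sylow $p$-section. In particular, any two such sections are Morita equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
A category of $p$-power dimension has no proper section of index prime to $p$, so it is its own Sylow $p$-section. Now apply Theorem \ref{thm:sylow}.
\end{proof}

For example, $\Syl_p(\Vect(G,\omega))=\Vect(P,\omega|_P)$, where $P$ is a Sylow $p$-subgroup of $G$. Hence if $\Vect(G,\omega)$ and $\Vect(\tilde G,\tilde\omega)$ are Morita equivalent, then so are their restrictions to Sylow $p$-subgroups.

\section{Weakly group-theoretical fusion categories}\label{sec:wgt}

A non-degenerate pointed braided category has the form $\cC(M,q)$, for a finite abelian group $M$ and a non-degenerate quadratic form $q:M\to\C^\times$. A subgroup $U\le M$ is \emph{isotropic} if $q|_U=1$, and \emph{Lagrangian} if moreover $|U|^2=|M|$. Each isotropic subgroup supports a connected \'etale algebra $\C[U]$, unique up to isomorphism, with automorphism group the character group $\widehat U$. These are all the connected \'etale algebras in $\cC(M,q)$. If $M$ has a Lagrangian subgroup, then so does $U^\perp/U$ for every isotropic $U$, and
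\begin{equation}\label{eq:gauss}
\sum_{x\in M}q(x)=\sqrt{|M|}.
\end{equation}
See \cite[Appendix A]{DGNO} and \cite[Section 5.3]{DMNO}. We write $M_\pi$ for the $\pi$-primary part of $M$.

\begin{lemma}\label{lem:core}
Let $\cC$ be weakly group-theoretical. Then $\cB=\cZ(\cC)$ has a Tannakian subcategory $\cE=\Rep(G)$ such that $\overline{\cB}=\cB^0_{\Fun(G)}$ is pointed.
\end{lemma}

\begin{proof}
Take $\cE$ maximal. By Natale's theorem \cite[Theorem 1.1]{NaCore}, $\overline{\cB}$ is pointed or is the product of a pointed category and an Ising category. The Witt class of an Ising category has order $16$, while that of a pointed category has order dividing $8$ \cite[Section 2.7]{DNO}. Since $\overline{\cB}$ is Witt trivial, the second case does not occur.
\end{proof}

\subsection{Sylow and Hall sections}

Let $\cC$ be weakly group-theoretical of dimension $n$. Fix any $\cE=\Rep(G)$ as in Lemma \ref{lem:core}, not necessarily maximal, and write $\overline{\cB}=\cC(M,q)$. Then $G$ acts on $M$ by isometries, $M$ has a Lagrangian subgroup, and $n=|G|\sqrt{|M|}$.

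Let $\pi$ be a set of primes, and assume that $\pi$ consists of one prime or that $\cC$ is solvable. In the second case $G$ is solvable \cite[Proposition 4.5]{ENO2}. In either case, by the theorems of Sylow and Hall \cite{Is}, every subgroup of $G$ has a Hall $\pi$-subgroup, and every $\pi$-subgroup of $G$ lies in a conjugate of a fixed Hall $\pi$-subgroup $H$. Let $U$ be an $H$-stable isotropic subgroup of $M_{\pi'}$ of largest order.

\begin{theorem}\label{thm:hall}
Under these assumptions $\cC$ has a section $\cS$ of index $[G:H]\,|U|$, that is, of dimension
\[
\FP(\cS)=n_\pi\,\frac{\sqrt{|M_{\pi'}|}}{|U|},
\]
with the following properties.
\begin{enumerate}
\item If $\cD\preceq\cC$ and $[\cC:\cD]$ is a $\pi'$-number, then $\cS\preceq\cD$.
\item If $\cD\preceq\cC$ and $\FP(\cD)$ is a $\pi$-number, then $\cD\preceq\cS$.
\item The category $\cC$ has a section of dimension $n_\pi$ if and only if $M_{\pi'}$ has an $H$-stable Lagrangian subgroup. Any two such sections are Morita equivalent.
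\end{enumerate}
For $\pi=\{p\}$ we have $\cS=\Syl_p(\cC)$.
\end{theorem}

\begin{proof}
\emph{Construction.} The pairs $(h,\phi)$, where $h\in H$ and $\phi:h_*(\C[U])\to\C[U]$ is an algebra isomorphism, form an extension of $H$ by $\widehat U$. The orders of $H$ and $\widehat U$ are coprime, so the extension splits. A splitting makes $\C[U]$ an $H$-equivariant algebra. Inducing it to $G$ gives a connected \'etale algebra $B\in\overline{\cB}{}^{\,G}=\cE'$ with underlying algebra $\bigoplus_{gH\in G/H}\C[gU]$. It contains $\Fun(G/H)$ and has dimension $[G:H]\,|U|$. Let $\cS$ be the corresponding section. Since $n_\pi=|H|\sqrt{|M_\pi|}$, its dimension is as stated.

\emph{Step 1: $\cS$ has no proper section whose index is a $\pi'$-number.} Otherwise, by (E2), the category $\cB^0_{\Fun(G/H)}$ contains a connected \'etale algebra $\tilde B$ whose dimension is a $\pi'$-number larger than $|U|$. It also contains the connected \'etale algebra $\Fun(G)$, of dimension $|H|$. By Corollary \ref{cor:coprime}, the free module $\tilde B\ot_{\Fun(G/H)}\Fun(G)$ is a connected \'etale algebra in $\overline{\cB}$. So it is $\C[\tilde U]$ for an isotropic subgroup $\tilde U$ of order $\FP(\tilde B)$, and $\tilde U\le M_{\pi'}$. The group $H$ acts on $\Fun(G)$ fixing $\Fun(G/H)$, so it preserves the isomorphism class of this free module. Thus $\tilde U$ is $H$-stable, contrary to the choice of $U$.

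\emph{Step 2: every $\cD\preceq\cC$ has a section $\cT\preceq\cS$ such that $[\cD:\cT]$ is a $\pi'$-number.} Let $A\in\cB$ correspond to $\cD$. By Lemma \ref{lem:components} it suffices to find a component of $B\ot A\in\cB_A$ whose dimension is a $\pi'$-number. Put $A_0=A\cap\cE'$. By (E4), we may compute the components and their dimensions from the algebra $B\ot A_0$ in $(\cE')_{A_0}$. They correspond to the $G$-orbits of primitive idempotents of the commutative algebra $\Hom_{\overline{\cB}}(\one,B\ot A_0)$.

The underlying algebra of $A_0$ is $\bigoplus_{gK\in G/K}\C[gV]$, for some $K\le G$ and some $K$-stable isotropic subgroup $V$. After replacing $(H,U)$ by a conjugate, which does not change $B$, we may assume that $J=H\cap K$ is a Hall $\pi$-subgroup of $K$. The stabilizer in $G$ of the summand $\C[U]\ot\C[V]$ of $B\ot A_0$ is $J$.

The algebra $R=\Hom_{\overline{\cB}}(\one,\C[U]\ot\C[V])$ is commutative and semisimple by Lemma \ref{lem:components}. It is graded by $U\cap V$, with one-dimensional pieces. The group $\widehat U$ acts on $\C[U]\ot\C[V]$ by algebra automorphisms through the first factor. On $R$ it acts through its quotient $\widehat{U\cap V}$, and it fixes only the scalars. Therefore the $|U\cap V|$ primitive idempotents of $R$ form a torsor over $\widehat{U\cap V}$, and each of them cuts out a summand of dimension $|U||V|/|U\cap V|$.

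The group $J$ acts on this torsor compatibly with its action on $\widehat{U\cap V}$. The orders are coprime, so $H^1(J,\widehat{U\cap V})=0$ and $J$ fixes a primitive idempotent. Its $G$-orbit has $[G:J]$ elements. Dividing by $\FP(A_0)=[G:K]\,|V|$, we find that the corresponding component has dimension
\[
\frac{[G:J]\,|U|\,|V|}{|U\cap V|\,[G:K]\,|V|}=[K:J]\,[U:U\cap V].
\]
This is a $\pi'$-number.

\emph{Conclusion.} Take $\cT$ as in Step 2. In case (1), $[\cC:\cT]$ is a $\pi'$-number, hence so is $[\cS:\cT]$, and Step 1 gives $[\cS:\cT]=1$. In case (2), $[\cD:\cT]$ is a $\pi'$-number dividing a $\pi$-number, so it equals $1$. By (1) and (2), a section of dimension $n_\pi$ is Morita equivalent to $\cS$, and (3) follows from the formula for $\FP(\cS)$. The last assertion is Step 1.
\end{proof}

If $\cC$ is group-theoretical we can take $M=0$, and there is no obstruction. The condition in (3) is a local form of the criterion of \cite{GNN}, which says that a $G$-extension of $\cD$ is group-theoretical exactly when $\cZ(\cD)$ has a $G$-stable Lagrangian subcategory.

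\subsection{The dimensions without obstruction}

We now decide when the existence part of Sylow's theorem follows from the dimension alone.

\begin{theorem}\label{thm:numbers}
For a prime $p$ and a positive integer $n$, the following are equivalent.
\begin{enumerate}
\item Every weakly group-theoretical fusion category of dimension $n$ has a section of dimension $n_p$.
\item There are no prime $\ell\ne p$ and integer $i\ge0$ such that $p\mid\ell^i+1$ and $p\ell^{i+1}\mid n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cC$ violates (1). Take $G$ and $M$ as above, and a Sylow $p$-subgroup $P$ of $G$. By Theorem \ref{thm:hall} there is a prime $\ell\ne p$ such that $M_\ell$ has no $P$-stable Lagrangian subgroup. Let $U\le M_\ell$ be a maximal $P$-stable isotropic subgroup and put $N=U^\perp/U$. Then $N\neq0$ has a Lagrangian subgroup, but no nonzero $P$-stable isotropic subgroup. So $P$ acts nontrivially on $N$, and in particular $p\ell\mid n$. If $p=2$, condition (2) fails with $i=0$.

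Let $p$ be odd. Since the action is coprime, $N=N^P\oplus[N,P]$. Choose a minimal nonzero $P$-stable subgroup $V$ of $[N,P]$. It is a nontrivial irreducible $\F_\ell P$-module. If the bilinear form of $q$ vanished on $V$, then $q|_V$ would be a $P$-invariant character, hence trivial, and $V$ would be isotropic. So the bilinear form is non-degenerate on $V$.

Let $z$ be a central element of order $p$ in the image of $P$ in $\mathrm{GL}(V)$. By Schur's lemma $\F_\ell[z]$ is a field. Taking adjoints is an automorphism of this field of order two, sending $z$ to $z^{-1}$. Hence the field has $\ell^{2i}$ elements for some $i$, and $z^{\ell^i}=z^{-1}$. Thus $p\mid\ell^i+1$ and $|N|\ge|V|\ge\ell^{2i}$. If $|N|=\ell^{2i}$, then $N=V$ and $\langle z\rangle$ acts freely on $N\setminus\{0\}$. Then \eqref{eq:gauss} gives $\ell^i\equiv1 \pmod p$, which is impossible for odd $p$. As $|N|$ is a square, $\ell^{i+1}$ divides $\sqrt{|N|}$, which divides $n$. So (2) fails.

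Conversely, suppose that (2) fails for $\ell$, and take $i$ minimal with $p\mid\ell^i+1$. Let $W=\F_\ell^{\,i+1}$, and let $M=W\oplus W^*$ with the split quadratic form. We claim that $M$ has an isometry $g$ of order $p$ with no stable Lagrangian subgroup. If $p=2$, then $i=0$, and we let $g$ exchange the two isotropic lines. If $p$ is odd, consider the quadratic spaces
\[
\bigl(\F_{\ell^{2i}},\ \operatorname{Tr}_{\F_{\ell^i}/\F_\ell}(x^{\ell^i+1})\bigr),
\qquad
\bigl(\F_{\ell^{2}},\ x^{\ell+1}\bigr).
\]
Both are non-split, so their orthogonal sum is isometric to $M$. Let $g$ act by a primitive $p$-th root of unity on the first summand and trivially on the second. The first summand is an irreducible $\langle g\rangle$-module by the minimality of $i$, and the second has no nonzero isotropic vector. A $g$-stable subgroup is the sum of its intersections with the two summands, so the claim follows.

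By \cite[Corollary 1.2 and Theorem 1.3]{ENO3}, the Brauer--Picard group of $\Vect(W)$ is the orthogonal group of $M$, and the obstructions to a $\Z/p$-extension realizing $g$ lie in $H^3(\Z/p,M)$ and $H^4(\Z/p,\C^\times)$. Both groups vanish. Let $\cC_0$ be such an extension, and put $\cC=\cC_0\boxtimes\Vect(\Z/m)$ with $m=n/(p\ell^{i+1})$. This is a nilpotent fusion category of dimension $n$, and an extension of $\Vect(W)$ by $G=\Z/p\times\Z/m$. By \cite{GNN}, its center contains $\Rep(G)$ with $\overline{\cB}=\cZ(\Vect(W))$, and $G$ acts on $M$ through $\langle g\rangle$. By Theorem \ref{thm:hall}(3), $\cC$ has no section of dimension $n_p$.
\end{proof}

For $i=0$ the categories $\cC_0$ are Tambara--Yamagami categories. For $i=1$ they are the non-group-theoretical categories of dimension $p\ell^2$ found by Jordan and Larson \cite{JL}.

\section{Hall's criterion and semisimple Hopf algebras}\label{sec:criterion}

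\subsection{The solvability criterion}

P.~Hall proved that a finite group $G$ with a subgroup of index $|G|_p$ for every prime $p$ is solvable \cite{Is}. In the following extension we do not assume that $\cC$ is weakly group-theoretical, and the given sections may come from different members of its Morita class.

\begin{theorem}\label{thm:criterion}
Let $\cC$ be a fusion category of integer dimension $n$ which has a section of index $n_p$ for every prime $p\mid n$. Then
\begin{enumerate}
\item some fusion category Morita equivalent to $\cC$ has fusion subcategories of dimension $n_\pi$ for all sets of primes $\pi$,
\item $\cC$ is solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cB=\cZ(\cC)$, and for each $p\mid n$ choose a connected \'etale algebra $A_p\in\cB$ of dimension $n_p$. By Corollary \ref{cor:coprime} and induction, the $A_p$ centralize each other, and the product of any subset of them is a connected \'etale algebra. The product $L$ of all of them is Lagrangian. By (E5), its subalgebra $\bigotimes_{p\notin\pi}A_p$ gives a fusion subcategory of $\cB_L$ of dimension $n_\pi$. This proves (1).

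Let $\cT_p\le\cB$ be the fusion subcategory generated by $A_p$, let $\cT$ be the one generated by all the $\cT_p$, and put $\cE=\cT'$. Then $\cE'=\cT$ because $\cB$ is non-degenerate. The objects of $\cE$ centralize $L$, so the free module functor is a braided functor $\cE\to\cB_L^0=\Vect$. Hence $\cE=\Rep(G)$ is Tannakian. The category $\overline{\cB}=\cB^0_{\Fun(G)}$ has dimension $(n/|G|)^2$, and $|G|$ divides $n$.

We first show that $G$ is solvable. Write $A_p\cap\cE=\Fun(G/H_p)$. By (E4), $\Rep(H_p)$ embeds in $\cB_{A_p}$. Its image lies in $\cB^0_{A_p}$, because $\cE$ centralizes $A_p$. So $|H_p|$ divides $(n/n_p)^2$ and is prime to $p$. Next, $A_p$ lies in $\cE'=\overline{\cB}{}^{\,G}$, and
\[
\dim\Hom_{\cB}(\one,A_p\ot\Fun(G))=[G:H_p].
\]
Thus the underlying algebra of $A_p$ is a sum of $[G:H_p]$ connected \'etale algebras, permuted transitively by $G$. Let $B_p$ be one of them. Its dimension $m_p=n_p/[G:H_p]$ is an algebraic integer, so $[G:H_p]$ is a power of $p$. Therefore $[G:H_p]=|G|_p$ for every $p\mid n$, and $G$ is solvable by Hall's theorem. We also get $\prod_p m_p=n/|G|$.

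We now identify $\overline{\cB}$. The forgetful functor $\cT=\cE'\to\overline{\cB}$ is braided and surjective. So the fusion subcategories $\overline{\cT}_p$ generated by the images of the $\cT_p$ centralize each other and together generate $\overline{\cB}$. The symmetric center of $\overline{\cT}_p$ then centralizes all of $\overline{\cB}$, so it is trivial. By M\"uger's factorization theorem \cite[Theorem 3.13]{DGNO}, $\overline{\cB}$ is the Deligne product of the $\overline{\cT}_p$. Since $B_p\in\overline{\cT}_p$, fact (E1) gives $\FP(\overline{\cT}_p)\ge m_p^2$. The product over $p$ of either side is $(n/|G|)^2$, so equality holds for every $p$. Thus $B_p$ is Lagrangian in $\overline{\cT}_p$, and $\overline{\cT}_p\cong\cZ(\cD_p)$ for a fusion category $\cD_p$ of dimension $m_p$.

We have shown that $\overline{\cB}$ is the center of the Deligne product $\cD$ of the $\cD_p$. By \cite[Theorem 1.3]{ENO2}, $\cC$ is Morita equivalent to a $G$-extension of $\cD$. Fusion categories of prime power dimension are solvable, and solvability is preserved by Deligne products, by extensions by solvable groups and by Morita equivalence \cite[Theorem 1.6 and Proposition 4.5]{ENO2}. This proves (2).
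\end{proof}

The converse fails, as the examples in the proof of Theorem \ref{thm:numbers} show. Combining Theorems \ref{thm:hall} and \ref{thm:criterion} gives the exact statement.

\begin{corollary}
Let $\cC$ be a fusion category of integer dimension $n$. The following are equivalent.
\begin{enumerate}
\item $\cC$ has a section of dimension $n_\pi$ for every set of primes $\pi$.
\item $\cC$ is solvable and, with $G$ and $M$ as in Section \ref{sec:wgt}, for every prime $p$ the group $M_p$ has a Lagrangian subgroup stable under a Hall $p'$-subgroup of $G$.
\end{enumerate}
\end{corollary}

\subsection{Semisimple Hopf algebras}

Call a Hopf algebra $Q$ a \emph{subquotient} of a semisimple Hopf algebra $H$ if it is obtained from $H$ by passing repeatedly to Hopf subalgebras and quotient Hopf algebras.

\begin{corollary}
Let $H$ be a semisimple Hopf algebra of dimension $n$.
\begin{enumerate}
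\item If $Q_1$ and $Q_2$ are subquotients of $H$ of dimension $n_p$, then the representation categories of their Drinfeld doubles are braided equivalent.
\item If $H$ has a subquotient of dimension $n/n_p$ for every prime $p\mid n$, then $\Rep(H)$ is solvable.
\end{enumerate}
\end{corollary}

\begin{proof}
If $Q$ is a quotient of $H$, then $\Rep(Q)$ is a fusion subcategory of $\Rep(H)$. If $Q$ is a Hopf subalgebra, then $\Rep(Q^*)$ is a fusion subcategory of $\Rep(H^*)$. A semisimple Hopf algebra and its dual have Morita equivalent representation categories, so $\Rep(Q)\preceq\Rep(H)$ for every subquotient $Q$. The statements now follow from Corollary \ref{cor:integer} and Theorem \ref{thm:criterion}.
\end{proof}

\end{document}
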